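\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}

\title{The BCH coefficient over every alphabet\\and the limits of algebraic checksums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For all fixed integers $q\ge2$ and $d\ge3$ we construct $q$-ary codes of length $n$, minimum distance $d$ and redundancy at most
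$\lfloor(1-1/q)(d-1)\rfloor\log_q n+O(1)$.
BCH codes give this coefficient when $q$ is a prime power. For every other $q$ it improves the known bounds by an amount that grows linearly with $d$.

We then ask how far algebra can go. Consider checksums given by morphisms from any variety to any commutative algebraic group, and suppose that their distance guarantee holds over an algebraically closed field. For $q\ge3$ we prove that the coefficient is at least $\lfloor2(d-1)/3\rfloor$. Such checksums therefore miss the Hamming coefficient at every distance $d\ge6$. We determine the optimal coefficient exactly for ternary checksums, for linear checksums over prime fields, and, under a separation hypothesis, for every alphabet in characteristic zero. Whether unrestricted codes can reach the Hamming coefficient remains open.
\end{abstract}

\noindent\textbf{Keywords.} Nonlinear codes, fixed minimum distance, redundancy, BCH codes, algebraic groups, zero-sum sequences.

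\section{Introduction}\label{sec:intro}
Write $\Sigma_q=\{0,\ldots,q-1\}$, and let $A_q(n,d)$ be the maximum size of a subset of $\Sigma_q^n$ with minimum Hamming distance at least $d$. We are interested in
\[
 \rho_q(n,d)=n-\log_qA_q(n,d),\qquad
 c(q,d)=\liminf_{n\to\infty}\frac{\rho_q(n,d)}{\log_q n}
\]
for fixed $q$ and $d$. Throughout the paper
\[
 w=d-1,\qquad t=\lfloor w/2\rfloor,\qquad
 r_D(w)=w-\lceil w/D\rceil=\lfloor(1-1/D)w\rfloor .
\]

Sphere packing gives $c(q,d)\ge t$, and binary BCH codes attain this value. Yekhanin \cite{Yek} recently proved that $c(q,d)\le d-3$ for all $q$ and all $d\ge4$, which settles distances four and five. He asked whether $c(q,d)=t$ always holds. For large $d$ the main issue is the slope of $c(q,d)$ as a function of $d$. Our first result lowers the known slope for every alphabet whose size is not a prime power.

\begin{theorem}\label{thm:codes}
Let $q\ge2$, $d\ge3$ and $n\ge1$, and let $p>qn$ be a prime with $p\equiv1\pmod q$. Then
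\begin{equation}\label{eq:codes}
 A_q(n,d)\ge q^{n-1}/p^{\,r_q(w)}.
\end{equation}
Consequently $\rho_q(n,d)\le r_q(w)\log_q n+O_{q,d}(1)$.
\end{theorem}

These codes and BCH codes belong to a common class, defined in Section~\ref{sec:model}. An \emph{algebraic checksum} labels the positions by points $x_i$ of a variety $X$ and assigns to a word $u$ the value $\sum_i\phi_{u_i}(x_i)$. Here $\phi_0,\ldots,\phi_{q-1}$ are morphisms from $X$ to a commutative algebraic group $G$. Its \emph{coefficient} $\dim G/\dim X$ is the coefficient of $\log_q n$ in the resulting redundancy bound. It has \emph{geometric distance} at least $d$ if its distance guarantee holds for locators in an algebraically closed field. It is \emph{separating} if, in addition, several errors at one locator can never cancel errors at unrelated locators. There is no restriction on the dimension of $X$ or on the degrees of the morphisms.

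\begin{theorem}\label{thm:lower}
Let $d\ge3$. A $q$-ary algebraic checksum of geometric distance at least $d$ has coefficient at least $r_D(w)$, where
\begin{enumerate}[label=(\alph*),leftmargin=2.2em]
\item $D=\min(q,3)$ in general;
\item $D=1+k(p-1)$ if the alphabet is $\F_p^k$ and $\phi_u$ is additive in $u$;
\item $D=q$ if the checksum is separating and the characteristic is zero.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:exact}
For $q\ge3$, no algebraic checksum of geometric distance at least $d$ has the Hamming coefficient $t$ when $d=4$ or $d\ge6$. Moreover, for every $d\ge3$ the least possible coefficient is exactly $r_q(w)$ in each of the following classes: all ternary checksums; additive checksums over an alphabet of prime order $q$; and separating $q$-ary checksums in characteristic zero.
\end{corollary}

These results fall short of deciding Yekhanin's question, because Theorem~\ref{thm:lower} is not a bound on arbitrary codes. In particular it does not cover constructions that use the absence of \emph{rational} solutions or a non-algebraic set of locators. The distance-four codes of \cite{Yek} are of the latter kind, and they beat the bound by one. The theorem shows that an ingredient of this sort is necessary. On the constructive side, Theorem~\ref{thm:codes} improves the coefficient $d-3$ only for $d\ge2q+2$. For $q+2\le d\le2q+1$ it matches that coefficient with error term $O(1)$ in place of $O(\sqrt{\log n})$. For prime powers it gives no improvement on BCH codes.

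\subsection{Why the codes are not additive}
When $q$ is not a prime power, no additive code can have the redundancy of Theorem~\ref{thm:codes} for large $d$. The reason is elementary.

\begin{proposition}\label{prop:additive}
Let $A$ be an abelian group of order $q$, and let $\omega$ be the number of distinct primes dividing $q$. Every subgroup of $A^n$ with minimum distance at least $d$ has redundancy at least $\omega t\log_q n-O_{q,d}(1)$.
\end{proposition}

For $\omega\ge2$ this coefficient exceeds $r_q(w)$ by at least $\lceil w/q\rceil-1$.

\subsection{Prior work and what is new}
For a prime power $q$, extended BCH codes have coefficient $\lceil(d-2)(q-1)/q\rceil=r_q(w)$; see \cite[eq.~(3)]{YD}. For any other $q$, one takes the least prime power $q'>q$ and intersects a suitable coset of a $q'$-ary BCH code with $\Sigma_q^n$. Together with \cite{Yek}, this gives
\begin{equation}\label{eq:old}
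 c(q,d)\le\min\{d-3,\ r_{q'}(w)\}\qquad(d\ge4).
\end{equation}
The bound $d-3$ improves $d-3+1/(d-2)$, due to Yekhanin and Dumer \cite{YD}. Dumer \cite{Dumer} treated small distances, and Liu and Xing \cite{LX} gave nonlinear codes with coefficient $d-2$. For large $d$, Theorem~\ref{thm:codes} lowers \eqref{eq:old} by $(1/q-1/q')d+O(1)$. For example, it gives $c(6,14)\le10$ where \eqref{eq:old} gives $11$, and it reduces the slope for $q=6$ from $6/7$ to $5/6$.

Recovering a set from its symmetric functions goes back to Bose and Chowla \cite{BC} and to Graham and Sloane \cite{GS}. Multiplying locators by roots of unity and omitting some power sums is the idea behind Berlekamp's negacyclic codes \cite[Chapter~9]{Berlekamp} and Huber's codes over the Gaussian integers \cite{Huber}. Those codes are linear and are designed for other metrics. Here the roots of unity represent the symbols themselves, which removes every condition on $q$.

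The proof of Theorem~\ref{thm:lower} uses only the theorem on dimensions of fibers. Dimension counts for moment equations also appear in \cite[Section~7.1]{Yek}, as a limitation of that particular construction. We apply the count locally, at a suitably chosen trivial solution, and this makes it work for all algebraic checksums. The number in part (b) is the Davenport constant of $\F_p^k$ \cite{Olson}, although we need only its easy lower bound.

\subsection{Overview of the method}
\noindent\textbf{Free power sums.}
Let $\zeta$ have order $q$, and represent the symbol $u$ at locator $x$ by $\zeta^ux$. Two words that differ in $w$ positions give two sets of $w$ field elements. It takes $w$ symmetric functions to show that such sets coincide. Their products can be compared using a check with only $q$ values. Every $q$th power sum agrees automatically, because $(\zeta^ux)^q=x^q$. This leaves $r_q(w)$ checks to pay for. The free checks play the role of the Frobenius relations in a BCH code, but they do not depend on the characteristic.

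\smallskip\noindent\textbf{Cycles that cancel.}
Apply the changes $0\to1$, $1\to2$ and $2\to0$ at three locators. If the locators coincide, these changes cancel in every checksum. Now take $s$ such triples, and suppose that $X$ is a curve. The solutions in which each triple coincides form a family of dimension $s$. The checks impose $\dim G$ equations on $3s$ unknowns, so every component of the solution set has dimension at least $3s-\dim G$. If $\dim G<2s$, the trivial family lies in a larger one, and the larger family contains an undetected error. Longer cycles of symbols give the stronger bounds in parts (b) and (c).

\subsection{Organization}
Section~\ref{sec:codes} proves Theorem~\ref{thm:codes} and Proposition~\ref{prop:additive}, and describes a decoder. Section~\ref{sec:model} defines algebraic checksums. Section~\ref{sec:dimension} contains the dimension count, and Section~\ref{sec:lower} deduces Theorem~\ref{thm:lower} and Corollary~\ref{cor:exact}. Section~\ref{sec:limits} lists what remains open.

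\section{Rotated locators}\label{sec:codes}
Put
\[
 J=\{j:1\le j\le w-1,\ q\nmid j\}.
\]
Since $\lceil w/q\rceil=\lfloor(w-1)/q\rfloor+1$, we have $|J|=r_q(w)$.

\subsection{The construction}
\begin{lemma}\label{lem:newton}
Let $1\le\ell\le w$. Let $F$ be a field of characteristic zero or at least $\ell$, and let $\zeta\in F^*$ have order $q$. Suppose that $x_1,\ldots,x_\ell\in F^*$ and $u_i,v_i\in\Sigma_q$ satisfy
\[
 \sum_iu_i\equiv\sum_iv_i\pmod q,\qquad
 \sum_i(\zeta^{u_i}x_i)^j=\sum_i(\zeta^{v_i}x_i)^j\quad(j\in J).
\]
Then the multisets $\{\zeta^{u_i}x_i\}$ and $\{\zeta^{v_i}x_i\}$ are equal.
\end{lemma}
\begin{proof}
If $q\mid j$, both $j$th power sums equal $\sum_ix_i^j$. Hence the power sums of the two multisets agree for all $1\le j\le\ell-1$. The integers $1,\ldots,\ell-1$ are invertible in $F$, so by Newton's identities the elementary symmetric functions $e_1,\ldots,e_{\ell-1}$ agree. The two values of $e_\ell$ are $\zeta^{\sum u_i}\prod x_i$ and $\zeta^{\sum v_i}\prod x_i$, which agree by the congruence. The two multisets are therefore the roots of the same monic polynomial.
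\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:codes}]
Choose $\zeta\in\F_p^*$ of order $q$. The subgroup $\langle\zeta\rangle$ has $(p-1)/q\ge n$ cosets in $\F_p^*$. Take $x_1,\ldots,x_n$ from distinct cosets, and define
\begin{equation}\label{eq:checks}
 \Phi(u)=\Bigl(\sum_iu_i\bmod q,\ \Bigl(\sum_i(\zeta^{u_i}x_i)^j\Bigr)_{j\in J}\Bigr)
 \in\Z/q\Z\times\F_p^{J}.
\end{equation}
Suppose that $\Phi(u)=\Phi(v)$ and that $u,v$ differ exactly on a set $I$ with $1\le|I|\le w$. The positions outside $I$ cancel from both sides, and $|I|\le n<p$. So Lemma~\ref{lem:newton} applies to the positions in $I$. For each $i\in I$ there is then an $i'\in I$ with $\zeta^{u_i}x_i=\zeta^{v_{i'}}x_{i'}$. The choice of locators forces $i'=i$, and hence $u_i=v_i$. This contradicts $i\in I$.

Every fiber of $\Phi$ thus has minimum distance at least $d$. There are at most $qp^{|J|}$ fibers, and the largest satisfies \eqref{eq:codes}. By the prime number theorem for arithmetic progressions we may take $p=(1+o(1))qn$, which gives the redundancy bound.
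\end{proof}

\subsection{Decoding}
Suppose a word $y$ differs from a codeword $u$ on a set $I$ with $|I|\le t$, and assume $n\ge d$. Put
\[
 P(Z)=\prod_{i\in I}(1-\zeta^{u_i}x_iZ),\qquad
 Q(Z)=\prod_{i\in I}(1-\zeta^{y_i}x_iZ).
\]
These polynomials are coprime. The value $\Phi(u)-\Phi(y)$ gives the differences of the first $2t-1$ power sums, so it determines the series $S=P/Q$ modulo $Z^{2t}$. It also determines $\eta=\zeta^{\sum_i(u_i-y_i)}$.

Write $P_t$ for the coefficient of $Z^t$ in $P$, and similarly for other polynomials. The pair $(P,Q)$ solves the linear system
\[
 \deg P',\deg Q'\le t,\qquad P'\equiv SQ'\pmod{Z^{2t}},\qquad P'_t=\eta Q'_t .
\]
Let $(P',Q')$ be any nonzero solution. Then $Q'\ne0$, since otherwise the congruence forces $P'=0$. The polynomial $PQ'-P'Q$ has degree at most $2t$ and is divisible by $Z^{2t}$. Its coefficient of $Z^{2t}$ is $\eta Q_tQ'_t-\eta Q'_tQ_t=0$. Hence $P'/Q'=P/Q$.

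Reducing this fraction and finding the roots of $P$ reveals both the error positions and the original symbols. The decoder uses $O_{q,d}(n)$ operations in $\F_p$.

\subsection{The additive obstruction}
\begin{proof}[Proof of Proposition~\ref{prop:additive}]
Decompose $A=\bigoplus_pA_p$ into its primary components. A subgroup $C\le A^n$ decomposes accordingly as $\bigoplus_pC_p$ with $C_p\le A_p^n$. Each $C_p$ is contained in $C$, so its distinct words are at distance at least $d$. The Hamming bound gives $|A_p|^n/|C_p|\ge\binom nt$. Multiplying over the primes dividing $q$ yields $q^n/|C|\ge\binom nt^{\omega}$.
\end{proof}

\section{Algebraic checksums}\label{sec:model}
Let $F$ be an algebraically closed field. We identify varieties with their sets of $F$-points.

\begin{definition}\label{def:checksum}
A \emph{$q$-ary algebraic checksum} consists of
\begin{enumerate}[label=(\roman*),leftmargin=2.2em]
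\item an irreducible variety $X$ of dimension $m\ge1$;
\item a commutative algebraic group $G$ of dimension $M$;
\item morphisms $\phi_u:X\to G$, one for each $u\in\Sigma_q$;
\item a symmetric closed set $B\subseteq X\times X$ of dimension $m$ that contains the diagonal.
\end{enumerate}
Its \emph{coefficient} is $M/m$. Two points $x,y\in X$ are \emph{related} if $(x,y)\in B$.
\end{definition}

The set $B$ allows a construction to forbid certain pairs of locators, as we did in Section~\ref{sec:codes}. Rational maps are covered by shrinking $X$, and multivalued algebraic functions by passing to a finite cover and enlarging $B$.

A \emph{step} is an ordered pair $(u,v)$ of distinct symbols, and we write $\phi_{uv}=\phi_v-\phi_u$. A list of steps is \emph{balanced} if each symbol occurs equally often in the first and in the second entry. A \emph{relation of length $\ell$} is a balanced list $(u_i,v_i)$, $1\le i\le\ell$, together with points $x_1,\ldots,x_\ell\in X$ such that
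\begin{equation}\label{eq:relation}
 \sum_{i=1}^{\ell}\phi_{u_iv_i}(x_i)=0.
\end{equation}

\begin{definition}\label{def:distance}
The checksum has \emph{geometric distance at least $d$} if there is no relation of length $1\le\ell\le w$ whose points are pairwise unrelated. Such a checksum is \emph{separating} if every relation of length at most $w$, on arbitrary points, satisfies
\begin{equation}\label{eq:separating}
 \sum_{j:\,(x_i,x_j)\in B}\phi_{u_jv_j}(x_j)=0\qquad\text{for each }i.
\end{equation}
\end{definition}

Only balanced lists are considered because all others are detected at constant cost, by counting each symbol modulo $d$. This convention weakens the hypothesis of Theorem~\ref{thm:lower}.

\begin{remark}\label{rem:codes}
Suppose the checksum is defined over a finite field, and take $F$ to be its algebraic closure. Geometric distance then says exactly that the distance guarantee holds over every finite extension $\F_Q$.

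By the Lang--Weil estimates \cite{LW}, the numbers of $\F_Q$-points of $X$, $B$ and $G$ are $(1+o(1))Q^m$, $O(Q^m)$ and $O(Q^M)$. Tur\'an's theorem gives $n=\Omega(Q^m)$ pairwise unrelated locators. Fixing the symbol counts modulo $d$ and the value of $\sum_i\phi_{u_i}(x_i)$ yields a code of distance at least $d$ and redundancy at most $(M/m)\log_q n+O(1)$. This explains the term coefficient.
\end{remark}

\begin{example}\label{ex:rotated}
Let $F$ have characteristic zero, and let $\zeta\in F$ have order $q$. Take
\[
 X=F^*,\qquad G=F^J,\qquad
 \phi_u(x)=\bigl((\zeta^ux)^j\bigr)_{j\in J},\qquad
 B=\{(x,y):x^q=y^q\}.
\]
The coefficient is $r_q(w)$. In a relation of length at most $w$, balance gives $\sum u_i=\sum v_i$. So Lemma~\ref{lem:newton} shows that $\{\zeta^{u_i}x_i\}=\{\zeta^{v_i}x_i\}$ as multisets. This equality persists after restricting to any one coset of $\langle\zeta\rangle$, which is \eqref{eq:separating}. If the points were pairwise unrelated, it would give $u_i=v_i$ for all $i$. The checksum therefore has geometric distance at least $d$ and is separating.
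\end{example}

\begin{example}\label{ex:bch}
Let $q=p$ be prime, let $F$ have characteristic $p$, and identify the alphabet with $\F_p$. Take $X=F$, $G=F^J$ and $\phi_u(x)=(ux^j)_{j\in J}$, with $B$ the diagonal. This is the BCH checksum. It is additive and has coefficient $r_p(w)$.

In a relation put $\delta_i=v_i-u_i\in\F_p^*$. Balance gives $\sum_i\delta_i=0$, and taking $p$th powers extends the equations $\sum_i\delta_ix_i^j=0$ from $j\in J$ to all $1\le j\le w-1$. By the Vandermonde determinant there is no solution on at most $w$ distinct points. Hence the geometric distance is at least $d$.
\end{example}

\section{A dimension count}\label{sec:dimension}
We use the following standard fact \cite[Chapter~II, Exercise~3.22]{Hartshorne}. If $f:Y\to Y'$ is a morphism of irreducible varieties, then every irreducible component of a nonempty fiber of $f$ has dimension at least $\dim Y-\dim Y'$.

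A \emph{block} of length $\ell\ge2$ is a closed walk
\[
 (a_0,a_1),\ (a_1,a_2),\ \ldots,\ (a_{\ell-1},a_0)
\]
consisting of $\ell$ steps. Fix $s$ blocks of total length $L$, and list their steps as $(u_i,v_i)$, $1\le i\le L$. This list is balanced. Define
\[
 \Psi:X^L\to G,\qquad \Psi(x_1,\ldots,x_L)=\sum_{i=1}^L\phi_{u_iv_i}(x_i).
\]
Call $x\in X^L$ \emph{collapsed} if $x_i=x_j$ whenever $i$ and $j$ lie in the same block. The sum over a block then telescopes, so $\Psi$ vanishes at every collapsed point. Call $x$ \emph{clean} if the following holds for all $i,j$: whenever $x_i$ and $x_j$ are related, $i$ and $j$ lie in the same block and $x_i=x_j$.

\begin{lemma}\label{lem:dimension}
If every clean zero of $\Psi$ is collapsed, then $M/m\ge L-s$.
\end{lemma}
\begin{proof}
The diagonal of $X\times X$ is irreducible of dimension $m$, so it is a component of $B$. Let $B'$ be the union of the other components. It does not contain the diagonal. Define $U\subseteq X^L$ by requiring $(x_i,x_j)\notin B$ for $i,j$ in different blocks, and $(x_i,x_j)\notin B'$ for $i,j$ in the same block. Then $U$ is open, and all its points are clean.

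We claim that $U$ contains a collapsed point. Such a point is given by $(y_1,\ldots,y_s)\in X^s$ with $(y_a,y_a)\notin B'$ for all $a$ and $(y_a,y_b)\notin B$ for $a\ne b$. Each condition defines a nonempty open subset of $X^s$. For the second kind this uses $\dim B=m<2m$. Since $X^s$ is irreducible, these finitely many open sets intersect. Let $z\in U$ be the resulting collapsed point.

As $X^L$ is irreducible and $\Psi(z)=0$, the image of $\Psi$ lies in the identity component of $G$. Let $Z$ be an irreducible component of $\Psi^{-1}(0)$ through $z$. The theorem on fibers gives $\dim Z\ge Lm-M$.

On the other hand, $Z\cap U$ is a nonempty open subset of $Z$ consisting of clean zeros. By hypothesis it lies in the set of collapsed points, which is a closed copy of $X^s$. Hence $\dim Z\le sm$, and so $M\ge(L-s)m$.
\end{proof}

\begin{lemma}\label{lem:lengths}
For integers $D\ge2$ and $w\ge2$ there are $s\ge1$ and lengths $\ell_1,\ldots,\ell_s\in\{2,\ldots,D\}$ whose sum $L$ satisfies $L\le w$ and $L-s=r_D(w)$.
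\end{lemma}
\begin{proof}
Write $w=aD+b$ with $0\le b<D$. Take $a$ lengths equal to $D$, and one further length $b$ if $b\ge2$. Then $L-s=w-a$ if $b=0$, and $L-s=w-a-1$ if $b\ge1$.
\end{proof}

\section{The lower bounds}\label{sec:lower}
Fix a checksum of geometric distance at least $d$. In each part of Theorem~\ref{thm:lower} we choose blocks with the lengths given by Lemma~\ref{lem:lengths}, and show that every clean zero $x$ of $\Psi$ is collapsed. Lemma~\ref{lem:dimension} then gives $M/m\ge r_D(w)$.

Given a clean zero $x$, split each block into \emph{groups} of indices at which $x$ takes the same value. Points belonging to different groups are unrelated. We must show that each block consists of a single group.

\subsection{Triangles}
\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Use the block $(0,1),(1,0)$ for length two. If $q\ge3$, use $(0,1),(1,2),(2,0)$ for length three. Let $x$ be a clean zero.

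A group that is a whole block contributes zero to $\Psi(x)$, and we delete it. Every other group is a single step or a pair of steps in a triangle. Any two steps of a triangle are consecutive, so such a pair has the form $(a,b),(b,c)$ with $a\ne c$. If its common point is $y$, it contributes
\[
 \phi_{ab}(y)+\phi_{bc}(y)=\phi_{ac}(y),
\]
and we replace it by the single step $(a,c)$ at $y$.

These operations preserve both balance and the value of the sum. If $x$ is not collapsed, they leave a relation of length between $2$ and $w$ on pairwise unrelated points. This contradicts the geometric distance.
\end{proof}

\subsection{Zero-sum sequences}
\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Here $\phi_{uv}=\phi_{v-u}$. List each standard basis vector of $\F_p^k$ exactly $p-1$ times. This sequence has $D-1$ terms, and no nonempty subsequence sums to zero.

For $2\le\ell\le D$, let $\delta_1,\ldots,\delta_{\ell-1}$ be its first $\ell-1$ terms, and put $\delta_\ell=-(\delta_1+\cdots+\delta_{\ell-1})$. No proper nonempty subsequence of $\delta_1,\ldots,\delta_\ell$ sums to zero. Indeed, either that subsequence or its complement would be a nonempty zero-sum subsequence avoiding $\delta_\ell$. As the block of length $\ell$, take the closed walk from $0$ with increments $\delta_1,\ldots,\delta_\ell$.

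Let $x$ be a clean zero that is not collapsed, and delete the groups that are whole blocks. Let $y_1,\ldots,y_h$ be the points of the remaining groups, where $2\le h\le w$. Let $\gamma_j$ be the sum of the increments in the $j$th group. Each $\gamma_j$ is nonzero, because its group is a proper subset of a block. Also
\[
 \sum_j\gamma_j=0,\qquad \sum_j\phi_{\gamma_j}(y_j)=0.
\]
The closed walk with increments $\gamma_1,\ldots,\gamma_h$ is a balanced list of steps. With the pairwise unrelated points $y_j$ it forms a relation of length at most $w$, a contradiction.
\end{proof}

\subsection{Monotone cycles}
\begin{proof}[Proof of Theorem~\ref{thm:lower}(c)]
Let $\mathcal M$ be the group of morphisms $X\to G$ modulo constant morphisms. It is torsion-free. To see this, suppose that $Nf$ is constant for some $N\ge1$. Then $f$ takes values in a coset of the $N$-torsion subgroup of $G$, which is finite in characteristic zero. Since $X$ is irreducible, $f$ is constant. Like every torsion-free abelian group, $\mathcal M$ admits a translation-invariant total order.

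The classes of the $\phi_u$ in $\mathcal M$ are distinct. Otherwise some $\phi_{uv}$ would be constant, and the steps $(u,v),(v,u)$ at two unrelated points would form a relation of length two. Rename the symbols so that $\phi_0<\phi_1<\cdots<\phi_{q-1}$ in $\mathcal M$. For $2\le\ell\le q$, use the block
\[
 (0,1),\ (1,2),\ \ldots,\ (\ell-2,\ell-1),\ (\ell-1,0).
\]

Consider the sum of the morphisms $\phi_{uv}$ over a proper nonempty subset of this block. If the subset omits the last step, the sum is positive in $\mathcal M$. If it contains the last step, the sum is the negative of the sum over its complement, so it is negative. In both cases it is a nonzero morphism. There are finitely many such sums. Replace $X$ by the dense open subset on which none of them vanishes, and restrict $B$ accordingly. This changes neither the coefficient nor the hypotheses.

Now let $x$ be a clean zero of $\Psi$. It is a relation of length at most $w$. For each $i$, the indices $j$ with $x_j$ related to $x_i$ are exactly those in the group of $i$. By \eqref{eq:separating}, the sum over that group vanishes at $x_i$. By the choice of $X$, the group is a whole block. Thus $x$ is collapsed.
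\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
For $q\ge3$, part (a) gives coefficient at least $\lfloor2w/3\rfloor$. This exceeds $\lfloor w/2\rfloor$ for $w=3$ and for all $w\ge5$. In the three classes listed, the lower bound $r_q(w)$ comes from part (a) with $q=3$, part (b) with $k=1$, and part (c), respectively. Example~\ref{ex:bch} attains it in the first two classes, and Example~\ref{ex:rotated} attains it in the third.
\end{proof}

\section{Limitations and questions}\label{sec:limits}
\subsection{Where the argument stops}
Lemma~\ref{lem:dimension} produces an undetected error whose locators lie in an algebraically closed field. They need not lie in a prescribed finite field, or in a prescribed subset of it. The constructions of \cite{Dumer,YD,Yek} use these two possibilities. For $q\ge3$ their coefficients fall below $\lfloor2w/3\rfloor$ only at small distances, and we do not know whether such methods can change the slope.

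Part (a) stops at triangles for a concrete reason. In a longer cycle, two nonconsecutive steps may land on the same locator. Their sum is then not a change of one symbol, so the solution need not be a pair of close codewords. Additivity and separation are two ways of excluding this case.

\subsection{Questions}
Is $c(3,d)\ge2d/3-O(1)$ for unrestricted codes? Any lower bound with slope above $1/2$ would answer Yekhanin's question in the negative.

In characteristic zero, does $r_q(w)$ remain optimal without the separation hypothesis?

For additive checksums with $q=2^k$, the optimal slope lies between $1-1/(k+1)$ and $1-2^{-k}$. How does it behave as $k\to\infty$?

\end{document}
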